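\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{\it Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EEE}{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Supersingular $K3$ surfaces]{Supersingular $K3$ surfaces,
isotropic vectors and sextic double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in all characteristics, of Shimada's theorem
that supersingular $K3$ surfaces are sextic double planes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X$ be a $K3$ surface over an algebraically closed field of
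characteristic $p$, and let $S_X$ be its Picard lattice. We say that $X$ is
\emph{supersingular} when $S_X$ has rank $22$. This forces $p>0$.
By a \emph{sextic double plane} we mean a pair $(X,L)$, where $L$ is an
effective line bundle on $X$ with $L^2=2$ whose complete linear system is free
from fixed components.

Our aim is a simple proof of the following theorem of Shimada:
\begin{maintheorem}
If $X$ is a supersingular $K3$ surface, in any characteristic, then $(X,L)$ is
a sextic double plane for some line bundle $L$ on $X$.
\end{maintheorem}

Shimada treated $p=2$ in~\cite{Shimada_RDP} and odd $p$
in~\cite{Shimada_odd}. Both proofs are computer-aided. Both start from the
theorem of Rudakov and Shafarevich~\cite{RS78, RS81} that $S_X$ is determined
by its discriminant. The problem is to find $h\in S_X$ with $h^2=2$ such that
no isotropic vector $u$ has $uh=1$. In~\cite{Shimada_odd}, explicit models of
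$S_X$ are built from quaternion orders and Venkov's lattices. A vector $h$ is
written down in each of four cases, and $u$ is excluded by searching ellipsoids
of dimension $5$ or $21$ for lattice points. These papers also give information
that we do not pursue, such as the singularities of the double plane and, for
$p=2$, the existence of an inseparable model.

Here we use neither the classification of the lattices $S_X$ nor any model of
them. We take an \emph{arbitrary} primitive isotropic vector $f\in S_X$. If
$hf\ge 2$, then every unwanted vector $u$ satisfies
$$
0<uf<hf.
$$
The ideal $fS_X$ of $\Z$ is either $p\Z$ or $\Z$. In the first case we arrange
that $hf=p$, which leaves no room for $uf$. In the second case we arrange that
$hf=2$. Then $u$ produces a root in a prescribed class modulo $2$ of a definite
lattice of rank $20$. We have at least $2^{18}$ classes to choose from, and
there are at most $760$ roots.

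Several ingredients are known. The reduction to lattice theory
(Proposition~\ref{prop:criterion}) is the one used in~\cite{Shimada_odd}. It
goes back to~\cite{SD, RS81, Urabe, Nikulin}, and we include a proof that
covers $p=2$. The explicit vectors of~\cite{Shimada_odd} also have product
$2$ or $p$ with an isotropic vector, so the shape of our $h$ is already visible
there. Splitting a lattice along an isotropic vector is standard. For odd $p$
and Artin invariant $10$, Zou~\cite[\S2.1]{Zou} records the splitting of
\S\ref{sec:decomp} and uses it to construct roots $r$ with $rf=p$, by the same
congruence that gives $h$ in our Case~I. The rescaling argument at the start of
our Case~II also appears there, with $p$ in place of $2$. What we add is that
the inequality above and the count modulo $2$ replace all of the calculations.

\section{Preliminaries}\label{sec:prelim}
All lattices are integral and non-degenerate, and the bilinear form is written
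$xy$. We regard the dual $T^\vee:=\Hom(T,\Z)$ of a lattice $T$ as a subgroup of
$T\otimes\Q$ containing $T$ with index $|\disc T|$. A non-zero vector $x\in T$
is \emph{isotropic} if $x^2=0$, and a \emph{root} if $x^2=-2$. When $T$ is even,
we put $q(x):=x^2/2\in\Z$, so that
\begin{equation}\label{eq:q}
q(x+y)=q(x)+q(y)+xy.
\end{equation}

The lattice $S_X$ of a $K3$ surface is even. By the Hodge index theorem, the
orthogonal complement $h^\perp$ of a vector $h\in S_X$ with $h^2>0$ is negative
definite. We put
$$
\EEE(h):=\{\,u\in S_X \mid u^2=0,\ uh=1\,\}.
$$

Supersingularity enters only through the rank and the following basic fact,
which defines the \emph{Artin invariant} $\sigma$.
\begin{proposition}[\cite{Artin, RS78, RS81}]\label{prop:artin}
If $X$ is a supersingular $K3$ surface in characteristic $p$, then
$S_X^\vee/S_X\cong(\Z/p\Z)^{\oplus 2\sigma}$ with $1\le\sigma\le10$. \qed
\end{proposition}

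We also quote three textbook facts. For (1) and (2), see
\cite[IV, \S3.2 and V, \S2.1]{Serre}. For (3), see \cite[Chapter~1]{Ebeling}.
\begin{proposition}\label{prop:classical}
{\rm (1) (Meyer)} An indefinite lattice of rank $\ge5$ has an isotropic vector.

{\rm (2)} The rank of a definite even unimodular lattice is divisible by $8$.

{\rm (3)} The roots of a negative definite even lattice form an orthogonal
union of root systems of types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. These have
$n(n+1)$, $2n(n-1)$, $72$, $126$, $240$ roots, respectively. \qed
\end{proposition}

\begin{proposition}\label{prop:criterion}
Let $X$ be a $K3$ surface. Suppose that some $h\in S_X$ satisfies $h^2=2$ and
$\EEE(h)=\emptyset$. Then $(X,L)$ is a sextic double plane for some $L$, and
$|L|$ defines a morphism $X\to\P^2$ of degree $2$.
\end{proposition}
\begin{proof}
Fix an ample class $A$. The conditions on $h$ are preserved by all isometries
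of $S_X$, including $-1$. We may therefore choose $h$ with $hA$ positive and as
small as possible. Let $L$ be the corresponding line bundle. The Riemann--Roch
theorem gives $h^0(L)\ge3$.

Suppose that $hC<0$ for an irreducible curve $C$. Then $C^2<0$ because $L$ is
effective, and so $C^2=-2$ by adjunction. The reflection $h':=h+(hC)C$ of $h$
satisfies $h'h>0$, and hence lies in the same half of the positive cone as $h$.
Thus $0<h'A<hA$, against the choice of $h$. Therefore $L$ is nef.

Write $|L|=|M|+Z$, where $Z$ is the fixed part. Since $L$ and $M$ are nef, the
three terms on the right of
\begin{equation}\label{eq:two}
2=L^2=M^2+MZ+LZ
\end{equation}
are non-negative. In particular, $M^2\le LM\le2$. Let $\varphi$ be the rational
map given by $|M|$. The closure $Y$ of its image spans a projective space of
dimension $\ge2$.

Suppose that $Y$ is a curve. Its degree $m$ is at least $2$. Resolving
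$\varphi$ and factoring it through the normalization of $Y$, we see that $M$ is
numerically equivalent to $mE$, where $E$ is the image in $X$ of a general
fiber. From $0\le m^2E^2\le2$ we get $E^2=0$. As $L$ is nef and $h^\perp$ is
negative definite, we have $LE>0$. Then $m\,LE\le2$ gives $LE=1$, which
contradicts $\EEE(h)=\emptyset$.

Hence $Y$ is a surface, and $\deg\varphi\cdot\deg Y\le M^2\le2$, where the first
inequality is strict if $|M|$ has a base point. Planes and quadrics are
rational and $X$ is not, so $\deg\varphi\ne1$. It follows that $\deg\varphi=2$,
$Y=\P^2$, $M^2=2$, and $|M|$ has no base points. Now~\eqref{eq:two} gives
$LZ=MZ=0$, and so $Z^2=0$. Since $h^\perp$ is negative definite and $Z$ is
effective, $Z=0$.
\end{proof}

\section{Decomposing the Picard lattice}\label{sec:decomp}
From now on $X$ is supersingular, so that $S:=S_X$ has signature $(1,21)$. By
Meyer's theorem, $S$ contains a primitive isotropic vector. We fix any such
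vector $f$, and define the positive integer $d$ by $fS=d\Z$.

\begin{proposition}\label{prop:split}
We have $d=1$ or $d=p$. There is an orthogonal decomposition
$$
S=(\Z f+\Z g)\oplus N\qquad\text{with}\quad fg=d,
$$
where $N$ is even and negative definite of rank $20$, and
$|\disc N|=p^{2\sigma}/d^2$.
\end{proposition}
\begin{proof}
We have $f/d\in S^\vee$, and $pS^\vee\subset S$ by
Proposition~\ref{prop:artin}. Since $f$ is primitive, $d$ divides $p$. If $d=1$,
take any $g\in S$ with $fg=1$. If $d=p$, use the primitivity of $f$ to find
$\xi\in S^\vee$ with $f\xi=1$, and put $g:=p\xi\in S$. In both cases $fg=d$ and
$gS\subset d\Z$.

Let $N$ be the orthogonal complement of $\Z f+\Z g$. For $x\in S$, the numbers
$b:=xf/d$ and $a:=(x-bg)g/d$ are integers, and $x-af-bg\in N$. This gives the
decomposition. The assertions on $N$ follow because $\Z f+\Z g$ has
discriminant $-d^2$ and signature $(1,1)$.
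\end{proof}

\begin{proposition}\label{prop:ineq}
Let $h\in S$ satisfy $h^2=2$ and $hf\ge2$. Then $0<uf<hf$ for every
$u\in\EEE(h)$.
\end{proposition}
\begin{proof}
Put $m:=hf$. The vector $f-mu$ lies in $h^\perp$, and it is non-zero because
$f$ is primitive and $m\ge2$. Hence $0>(f-mu)^2=-2m\,uf$, that is, $uf>0$. The
vector $h-u$ also belongs to $\EEE(h)$, so $(h-u)f>0$ as well.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}
By Proposition~\ref{prop:criterion}, we need a vector $h\in S$ with $q(h)=1$
and $\EEE(h)=\emptyset$. We obtain it by sliding a suitable vector along $f$.
Suppose that $x\in S$ satisfies $xf=m>0$ and $q(x)\equiv1\bmod m$, and put
\begin{equation}\label{eq:h}
h:=x+\frac{1-q(x)}{m}\,f\;\in\;S.
\end{equation}
Then $hf=m$, and $q(h)=1$ by~\eqref{eq:q}. The choice of $x$ depends on whether
$d=p$ or $d=1$.

\subsection{Case I} $d=p$.
Here $|\disc N|=p^{2\sigma-2}$ divides $p^{18}$. At most $18$ of the $20$
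elementary divisors of a Gram matrix of $N$ are therefore divisible by $p$, and
the bilinear form on $N/pN$ has rank $\ge2$.

It follows that $q$ takes every value modulo $p$ on $N$. For $p=2$ this is
clear from~\eqref{eq:q}, since some product of two vectors of $N$ is odd. For
odd $p$, we diagonalize the form on $N/pN$. If $\alpha,\beta\in\F_p^\times$ and
$c\in\F_p$, then $\alpha s^2$ and $c-\beta t^2$ each take $(p+1)/2$ values, and
so $\alpha s^2+\beta t^2=c$ has a solution.

Choose $y\in N$ with $q(y)\equiv1-q(g)\bmod p$, and define $h$ by~\eqref{eq:h}
with $x=g+y$ and $m=p$. If $u\in\EEE(h)$, then $0<uf<p$ by
Proposition~\ref{prop:ineq}. This is impossible, because $fS=p\Z$. Hence
$\EEE(h)=\emptyset$. \qed

\subsection{Case II} $d=1$.
We first show that $q(v)$ is odd for some $v\in N$. Otherwise all products in
$N$ are even by~\eqref{eq:q}. Halving the bilinear form then gives a definite
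even lattice of rank $20$ whose discriminant has absolute value
$p^{2\sigma}/2^{20}$. Since $\sigma\le10$, this number is an integer only when it
is $1$. This contradicts Proposition~\ref{prop:classical}\,(2).

By~\eqref{eq:q}, the parity of $q(y)$ depends only on the class of $y$ in
$N/2N$. The classes $y$ with $yv$ even form a subgroup of order $\ge2^{19}$
that contains the class of $v$. On this subgroup, translation by $v$ reverses
the parity of $q$. So $q$ is odd on at least $2^{18}$ classes.

On the other hand, Proposition~\ref{prop:classical}\,(3) shows that an
irreducible component of rank $n\le20$ of the root system of $N$ has at most
$38n$ roots. Hence $N$ has at most $38\cdot20=760<2^{18}$ roots. We can
therefore choose $y\in N$ such that
\begin{equation}\label{eq:y}
\text{$q(y)$ is odd, and $y+2N$ contains no root.}
\end{equation}

The integer $q(2g+y)=4q(g)+q(y)$ is odd, so we can define $h$ by~\eqref{eq:h}
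with $x=2g+y$ and $m=2$. Suppose that $u\in\EEE(h)$.
Proposition~\ref{prop:ineq} gives $uf=1$, so that $u\in g+z+\Z f$ for some
$z\in N$. Then $h-2u\in y-2z+\Z f$. Since $f$ is isotropic and orthogonal to
$N$, we obtain
$$
(y-2z)^2=(h-2u)^2=2-4+0=-2,
$$
contrary to~\eqref{eq:y}. Hence $\EEE(h)=\emptyset$, and Main Theorem is
proved. \qed

\begin{remark}
The count in Case~II depends on the rank of $N$ being large. In the negative
definite root lattice of type $E_8$, there are $120$ classes modulo $2$ on which
$q$ is odd, and each of them contains a pair of roots.
\end{remark}

\end{document}
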